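\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\diag}{diag}
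\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RZ}{\mathcal N}
\newcommand{\ZD}{\mathcal Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\guv}{(\gamma,\uu,\vv^\top)}
\newcommand{\fat}{f_{\mathrm{at}}}

\title[The semi-Lie Hecke AFL by recursion]
{A recursive proof of the semi-Lie arithmetic fundamental lemma
for the spherical Hecke algebra in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evan Chen conjectured that the semi-Lie arithmetic fundamental lemma extends
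to the whole spherical Hecke algebra, and proved this in rank two by finding
closed formulas for both sides. We give a short proof of his theorem that
needs neither formula. One lemma about lattices in a plane shows that the two
sides satisfy the same recursion. The initial values agree by Gross's theorem
on endomorphisms of the canonical lifting.
\end{abstract}

\maketitle

\section{Introduction}

We fix an odd prime $p$, a finite extension $F/\QQ_p$ with residue field of
size $q$, and the unramified quadratic extension $E$ of $F$.

\subsection{History and earlier proofs}

The arithmetic fundamental lemma (AFL) of W.~Zhang \cite{Zha12} expresses an
intersection number on a unitary Rapoport--Zink space as the derivative of an
orbital integral. Liu \cite{Liu} gave a semi-Lie version, in which a vector
accompanies the group element. Both concern the unit of the spherical Hecke
algebra, and both are now theorems \cite{Zha21,MZ,ZZha}.
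Li, Rapoport and Zhang \cite{LRZ} constructed Hecke operators on
Rapoport--Zink spaces, conjectured an AFL for every spherical function, and
proved it for $\U(1)\times\U(2)$. Chen \cite{Chen} formulated the semi-Lie
counterpart and proved it in rank $n=2$. Howard \cite{How} has since proposed
a similar extension of the arithmetic Siegel--Weil formula, and has verified a
rank two case by computing both sides.

Chen evaluates the orbital integral as a piecewise function of five integers.
He evaluates the intersection number by the Gross--Keating formula \cite{GK},
and compares the answers case by case. The reduction to Gross--Keating rests
on two statements quoted from work of R.~Chen, Lu and Zhang that was then in
preparation. The local proofs of the closely related AFL for the unit function
on $\U(2)\times\U(3)$, due to Zhang \cite{Zha12} and Mihatsch \cite{Mih}, also
evaluate both sides. They use the formulas of Gross and Keating for
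quasi-canonical liftings, for which see also \cite{QLi}.

\subsection{Result}

We give a new proof of Chen's theorem. The terms are defined in
Sections~\ref{sec:background}--\ref{sec:geo}.

\begin{theorem}[Semi-Lie Hecke AFL for $n=2$; \cite{Chen}]\label{thm:main}
Let $f\in\HH(\U(\VV^+))$ and $\phi=(\BC_{S_2}^\eta)^{-1}(f)$. If
$(g,u)\in\U(\VV^-)\times\VV^-$ and $\guv\in S_2(F)\times V_2'(F)$ are regular
semisimple and match, then
\[
  \Int((g,u),f)=-\frac{\omega\guv}{\log q}\,\partial\Orb(\guv,\phi).
\]
\end{theorem}

The proof is an induction on the valuation $m$ of $\langle u,u\rangle$.
Let $T_m$ be the classical Hecke operator that sums over lattices of index
$q^m$. Each side of the theorem turns out to be a pairing
\[
  \big(T_m(\text{a fixed cycle})\big)\cdot
  \big(\text{the locus where a traceless element $x$ is integral}\big).
\]
On the geometric side the fixed cycle is the canonical lifting and $x$ is a
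quaternion. On the analytic side the fixed cycle is a weighted apartment and
$x$ is a $2\times2$ matrix. Running through a basis of the Hecke algebra only
rescales $x$. Now $T_1$ is self-adjoint, and it takes the locus of $x$ to a
combination of the loci of $\varpi x$, $x$ and $\varpi^{-1}x$
(Lemma~\ref{lem:three}). This lowers $m$ in the same way on both sides, and
leaves only the case $m=0$.

Apart from the foundations of the deformation theory of formal modules, we
quote three results:
\begin{itemize}
\item the base change map for $n=2$ (Proposition~\ref{prop:BC});
\item Gross's theorem on the canonical lifting (Theorem~\ref{thm:gross});
\item the isomorphism of the Rapoport--Zink space with the Lubin--Tate space
  (Proposition~\ref{prop:serre}).
\end{itemize}
We do not use the Gross--Keating formula, the theory of quasi-canonical
liftings, the AFL for the unit function, the two statements of Chen--Lu--Zhang,
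or any result of \cite{Chen}. The separate theorems of \cite{Chen} on the
kernel of $\partial\Orb$ are not treated here.

Several ideas are borrowed. The passage to the Lubin--Tate space and to the
traceless part of a quaternion follows \cite{Chen}, and is also in \cite{Mih}.
Hecke translates of the canonical lifting are used in \cite[\S7]{LRZ}.
Lemma~\ref{lem:three} is a local form of Eichler's commutation relation
\cite{Eic}, familiar from the Hecke action on Heegner divisors \cite{GKZ}.
Cho and Yamauchi \cite{CY} match a different pair of recursions to compare the
Gross--Keating formula with a Siegel series. Our contribution is to run
Eichler's relation on both sides of the AFL.

\subsection{Roadmap}

Section~\ref{sec:background} fixes notation and proves the lattice lemma.
Section~\ref{sec:orb} derives the recursion for orbital integrals.
Section~\ref{sec:geo} defines the intersection numbers, and
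Section~\ref{sec:int} derives their recursion.
Section~\ref{sec:proof} compares the two.

\section{General background}\label{sec:background}

\subsection{Notation}

\begin{itemize}
\item $\varpi$ is a uniformizer of $F$, and $E=F(\sqrt\eps)$ with
  $\eps\in O_F^\times$.
\item $\breve F$ is the completed maximal unramified extension of $E$. It has
  ring of integers $W$, residue field $\FF$ and algebraic closure $\Omega$.
\item $v$ is the valuation on $\Omega$ with $v(\varpi)=1$, and
  $\eta(a)=(-1)^{v(a)}$ for $a\in E^\times$.
\item $D=E\oplus E\Pi$ is the quaternion division algebra over $F$, where
  $\Pi^2=\varpi$ and $\Pi a=\bar a\Pi$. It has maximal order $O_D$, reduced
  trace $\tr$ and reduced norm $\Nm$.
\item $\VV^+$ and $\VV^-$ are the split and nonsplit Hermitian planes over $E$.
\item $S_2(F)=\{\gamma\in\GL_2(E):\gamma\bar\gamma=1\}$ and
  $V_2'(F)=F^2\times(F^2)^\vee$.
\item The square of a traceless element $x$ of $D$ or $\Mat_2(F)$ is a scalar.
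  If $x^2\in O_F$, then $\kappa(x)\in\{0,1,-1\}$ is the quadratic residue
  symbol of $x^2$ modulo $\varpi$.
\end{itemize}

\subsection{Matching}

A pair $(g,u)\in\U(\VV^-)\times\VV^-$ is \emph{regular semisimple} if $u,gu$
is a basis. A triple $\guv\in S_2(F)\times V_2'(F)$ is regular semisimple if
$\uu,\gamma\uu$ and $\vv^\top,\vv^\top\gamma$ are bases over $E$. The two
\emph{match} if $g$ and $\gamma$ have the same characteristic polynomial and
$\vv^\top\gamma^i\uu=\langle g^iu,u\rangle$ for $i=0,1$.

\subsection{Hecke algebras and base change}

Choose a basis of $\VV^+$ with Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put
$K=\U(\VV^+)\cap\GL_2(O_E)$. The spherical Hecke algebra $\HH(\U(\VV^+))$
consists of the compactly supported $K$-bi-invariant $\QQ$-valued functions.
The space $\HH(S_2(F))$ consists of the compactly supported $\QQ$-valued
functions on $S_2(F)$ invariant under $\gamma\mapsto k\gamma\bar k^{-1}$ for
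$k\in\GL_2(O_E)$. They have the respective bases
\[
  f_r=\one_{\U(\VV^+)\cap\varpi^{-r}\Mat_2(O_E)},\qquad
  \phi_r=\one_{S_2(F)\cap\varpi^{-r}\Mat_2(O_E)}\qquad(r\ge0).
\]

\begin{proposition}[Base change; {\cite[Lemma 7.1.1]{LRZ}}]\label{prop:BC}
The isomorphism $\BC^\eta_{S_2}\colon\HH(S_2(F))\to\HH(\U(\VV^+))$ sends
$\phi_r+\phi_{r-1}$ to $(-1)^r(f_r-f_{r-1})$ for $r\ge0$, where
$\phi_{-1}=0$ and $f_{-1}=0$. Equivalently, it sends $(-1)^r\phi_r$ to $f_r$.
\end{proposition}

\subsection{Lattices in a plane}

Let $V$ be a two-dimensional $F$-vector space. For a homothety-invariant
function $\xi$ on the lattices of $V$, put
\[
  (T_m\xi)(\Lambda)=\sum_{\Lambda'\supset\Lambda,\ [\Lambda':\Lambda]=q^m}
  \xi(\Lambda'),\qquad T=T_1,\qquad T_{-1}=0.
\]
Suppose $[\Lambda'':\Lambda]=q^{m+1}$. Then $\Lambda''/\Lambda$ has $q+1$
submodules of index $q$ if $\varpi\Lambda''\supset\Lambda$, and exactly one
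otherwise. This gives the classical relation
\begin{equation}\label{eq:hecke}
  T_{m+1}+qT_{m-1}=T_mT\qquad(m\ge0).
\end{equation}
Thus $T_m$ is a universal polynomial in $T$, and $T_{2r}$ is a polynomial in
$T^2$.

\begin{lemma}[The atomic function]\label{lem:atomic}
Put $\fat=f_1+qf_0$. Substituting $\fat$ for $T^2$ in the polynomial $T_{2r}$
gives $f_r$.
\end{lemma}
\begin{proof}
The Bruhat--Tits tree of $\U(\VV^+)$ is that of its derived group $\SL_2(F)$.
The set $\U(\VV^+)/K$ consists of the vertices at even distance from a base
vertex, and $K\diag(\varpi^j,\varpi^{-j})K/K$ is the sphere of radius $2j$.
The Hecke algebra acts faithfully on functions on these vertices. Both $f_r$
and $T_{2r}$ act by summing over the vertices at distance $0,2,\dots,2r$.
In particular $\fat$ acts as $T_2+q=T^2$.
\end{proof}

For $X\in\End(V)$, let $\one_X$ be the indicator function of the set of
lattices $\Lambda$ with $X\Lambda\subset\Lambda$.

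\begin{lemma}[Three-term relation]\label{lem:three}
If $X$ is traceless and $X^2\in O_F$, then
\[
  T\one_X=\one_{\varpi X}+\kappa(X)\,\one_X+q\,\one_{X/\varpi}.
\]
\end{lemma}
\begin{proof}
The value $(T\one_X)(\Lambda)$ counts the $X$-stable lattices $\Lambda'$ with
$\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. Each of them contains
$\Lambda_0=\varpi\Lambda+\varpi X\Lambda$.
\begin{itemize}
\item If $\varpi X\Lambda\not\subset\Lambda$, there is therefore none.
\item If $\varpi X\Lambda\subset\Lambda$ but $X\Lambda\not\subset\Lambda$, then
  $\varpi X$ is nonzero and nilpotent on $\Lambda/\varpi\Lambda$. So
  $\Lambda_0$ has index $q$ in $\Lambda$. It is $X$-stable because
  $X^2\in O_F$, and the count is $1$.
\item If $X\Lambda\subset\Lambda$, we are counting eigenlines of $X$ in
  $\Lambda/\varpi\Lambda$. If $X$ acts as zero there are $q+1$, and
  $\kappa(X)=0$. Otherwise $X$ does not act as a scalar, since $p$ is odd, and
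  there are $1+\kappa(X)$.\qedhere
\end{itemize}
\end{proof}

\section{The weighted orbital integral}\label{sec:orb}

\subsection{Definition and transfer factor}

Put $z=-q^s$, so that $\eta(\det h)\lvert\det h\rvert^{-s}=z^{v(\det h)}$, and
write $\partial$ for the derivative in $s$ at $s=0$. Give $\GL_2(O_F)$ volume
one. For regular semisimple $\guv$, define\footnote{The displayed definition
in \cite{Chen} has $h^{-1}\gamma h$. The group action and the calculations
there use $h\gamma h^{-1}$, as we do.}
\begin{align*}
  \Orb(\guv,\phi,s)&=\int_{\GL_2(F)}\phi(h\gamma h^{-1})\,
    \one_{O_F^2\times(O_F^2)^\vee}(h\uu,\vv^\top h^{-1})\,z^{v(\det h)}\,dh,\\
  \omega\guv&=\eta\big(\det(\uu,\gamma\uu)\big).
\end{align*}

\subsection{A sum along an apartment}

Let $e_1,e_2$ be the standard basis of $F^2$, and put
$A_j=\varpi^{-j}O_Fe_1\oplus O_Fe_2$. For
$X=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\Mat_2(F)$ with
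$bc\ne0$, we have
\begin{equation}\label{eq:apartment}
  XA_j\subset A_j\iff a\in O_F\ \text{ and }\ {-v(b)}\le j\le v(c).
\end{equation}
Define
\[
  J_m(X)=\sum_{j\in\ZZ}z^j\,(T_m\one_X)(A_j).
\]
The sum is finite, since $A_j$ contributes only if it is $\varpi^mX$-stable.

\begin{proposition}[Analytic recursion]\label{prop:Jrec}
If $X^2\in O_F$ and $m\ge0$, then
\[
  J_{m+1}(X)+qJ_{m-1}(X)=J_m(\varpi X)+\kappa(X)J_m(X)+qJ_m(X/\varpi).
\]
\end{proposition}
\begin{proof}
Apply \eqref{eq:hecke} to $\one_X$ and use Lemma~\ref{lem:three}.
\end{proof}

\begin{proposition}[The orbital integral is $J_m$]\label{prop:orb}
Suppose $\uu=e_2$ and $\vv^\top=(0\ \ e)$ with $m=v(e)\ge0$. Suppose also that
$\gamma=\mu+\nu X$ with $\mu\in O_E$, $\nu\in O_E^\times$ and $X$ as above. Then
\[
  \Orb(\guv,\phi_r,s)=z^mJ_m(\varpi^rX).
\]
\end{proposition}
\begin{proof}
Put $\Lambda=h^{-1}O_F^2$ and $\ell=v(\det h)$. Then
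$\phi_r(h\gamma h^{-1})=\one_{\varpi^rX}(\Lambda)$. So the integral is the sum
of $z^\ell\,\one_{\varpi^rX}(\Lambda)$ over the lattices with $e_2\in\Lambda$
and $\vv^\top\Lambda\subset O_F$.

A vector $w$ lies in $\Lambda$ if and only if
$\varpi^\ell\det(w,\Lambda)\subset O_F$. Since $\vv^\top=e\det(e_1,-)$, the
condition $\vv^\top\Lambda\subset O_F$ says that $\varpi^{m-\ell}e_1\in\Lambda$.
The two conditions together therefore say that $\Lambda\supset A_{\ell-m}$.
Finally, an inclusion $\Lambda\supset A_j$ has index $q^m$ exactly when
$j=\ell-m$.
\end{proof}

\section{The geometric side}\label{sec:geo}

\subsection{The Lubin--Tate space}

Let $\EE$ be the formal $O_F$-module of dimension one and height two over
$\FF$. Identify $\End(\EE)$ with $O_D$ so that $O_E$ acts on $\Lie\EE$ through
$O_E\subset W$. Let $\MM$ be the deformation space of $\EE$. Its points over a
complete Noetherian local $W$-algebra $R$ with residue field $\FF$ are formal
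$O_F$-modules $Y/R$ with a framing $\rho\colon Y_\FF\xrightarrow{\sim}\EE$.
An element $\delta\in O_D^\times$ acts by $\rho\mapsto\delta\rho$.
We use the following foundations.

\begin{itemize}
\item \emph{Lubin--Tate theory} \cite{Dri,ARGOS}. We have
  $\MM\simeq\Spf W[[t]]$, and the universal deformation has height one over
  $\FF((t))$.
\item \emph{Rigidity} \cite[Chapter 2]{RZ}. Reduction embeds $\Hom(Y,Y')$ in
  $O_D$, and we regard it as a subset. If $R$ is Artinian, it spans $D$ over
  $F$. The condition $x\in\Hom(Y,Y')$ defines a closed formal subscheme
  $\ZD^\dagger(x)$ of $\MM\times\MM=\Spf W[[t,t']]$.
\item \emph{Grothendieck--Messing theory} (\cite{Mes}; for $O_F$-modules,
  \cite{Fal,ACZ}). There is a functorial exact sequence
  $0\to\Fil Y\to\DD(Y)\to\Lie Y\to0$ of free $R$-modules of ranks $1,2,1$.
  If $I$ is an ideal with $I^2=0$ or $I=\varpi R$, then $\DD(Y)$ is a functor
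  of $Y\bmod I$. If $I^2=0$, lifts of $Y\bmod I$ correspond to lifts of $\Fil$,
  and a homomorphism lifts exactly when it respects $\Fil$.
\end{itemize}

The \emph{canonical lifting} $\CE\in\MM(W)$ is the unique deformation to which
the action of $O_E$ lifts.

\begin{theorem}[Gross; {\cite[Proposition 3.3]{Gro}}]\label{thm:gross}
For $k\ge1$ we have $\End(\CE\bmod\varpi^k)=O_E+\varpi^{k-1}O_D$.
\end{theorem}

\subsection{The Rapoport--Zink space and the intersection number}

The space $\RZ_2$ over $\Spf W$ classifies principally polarized formal
$O_F$-modules of height four with a compatible $O_E$-action of signature
$(1,1)$, together with a quasi-isogeny modulo $\varpi$ to a supersingular
framing object $\XX$ that respects these structures. One realizes $\VV^-$ as
$\Hom_{O_E}(\EE,\XX)\otimes\QQ$, and $\U(\VV^-)$ acts on $\RZ_2$ by changing the
framing. The Kudla--Rapoport divisor $\ZD(u)$ is the locus where $u\in\VV^-$
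lifts to a homomorphism out of $\CE$ \cite{KR}.

We recall the Hecke operators of \cite[\S\S4--6]{LRZ} for $n=2$. Define
$\RZ_2^{[2]}$ like $\RZ_2$, but using polarizations whose kernel is the whole
$\varpi$-torsion. Fix an $O_E$-linear isogeny from its framing object to $\XX$
that respects the polarizations, and let
$\RZ_2^{[0,2]}\subset\RZ_2^{[2]}\times\RZ_2$ be the locus where it lifts.
The operator $\TT$ attached to $\fat$ is pull--push along this correspondence,
from $\RZ_2$ to $\RZ_2^{[2]}$ and back. We let it act on the second factor of
$\RZ_2\times\RZ_2$.

\begin{definition}[Intersection number]
Let $\Delta_{\ZD(u)}$ be the diagonal image of $\ZD(u)$, and let $\Gamma_g$ be
the graph of $g$. Then $\Int((g,u),f)$ is the linear function of $f$ with
\[
  \Int((g,u),\fat^k)=\chi\Big(\RZ_2\times\RZ_2,\
  \TT^k(\mathcal O_{\Delta_{\ZD(u)}})\otimes^{\mathbf L}
  \mathcal O_{\Gamma_g}\Big)\qquad(k\ge0).
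\]
It depends only on the $\U(\VV^-)$-orbit of $(g,u)$.
\end{definition}

\subsection{Translation to the Lubin--Tate space}

\begin{proposition}[Serre construction; {\cite[Example 5.5.6]{LRZ}}]
\label{prop:serre}
Take $\XX=O_E\otimes_{O_F}\EE$, polarized by means of the trace form and a
principal polarization of $\EE$. Then $Y\mapsto O_E\otimes_{O_F}Y$ defines an
isomorphism $\MM\xrightarrow{\sim}\RZ_2$.
\end{proposition}

\begin{lemma}[Dictionary]\label{lem:dict}
Under this isomorphism, the following hold.
\begin{enumerate}[(a)]
\item We may identify $\VV^-$ with $D$, where $E$ acts on the right and
  $\langle u,u\rangle=\Nm u$. Then $\ZD(u)$ is the locus where
  $u\in\Hom(\CE,Y)$.
\item The elements of $\U(\VV^-)$ are the maps
  $g_{\delta,\lambda}(w)=\delta w\lambda^{-1}$ with $\delta\in O_D^\times$,
  $\lambda\in O_E^\times$ and $\Nm\delta=\lambda\bar\lambda$. The element
  $g_{\delta,\lambda}$ acts on $\MM$ as $\delta$.
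\item We may identify $\RZ_2^{[2]}$ with $\MM$ so that
  $\RZ_2^{[0,2]}=\ZD^\dagger(\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The trace form of $O_E$ is perfect, so composition with $\tr\otimes1$ is a
bijection $\Hom_{O_E}(\CE,O_E\otimes Y)\to\Hom(\CE,Y)$ over any base. The
element $1\in D$ corresponds to the inclusion of an orthogonal direct factor of
$\XX$. Its length is a unit, which we normalize to be $1$. For
$u\in D^\times$, the quasi-isogeny $1\otimes u$ scales the polarization by
$\Nm u$. Hence $\langle u,u\rangle=\Nm u$.

(b) These maps form a group of isometries, which is transitive on the vectors
of length one. The elements $g_{\lambda,\lambda}$ fix $1$ and act on
$1^\perp=\Pi E$ by $\bar\lambda/\lambda$, so by Hilbert~90 they exhaust the
stabilizer of $1$. The map $g_{\delta,\lambda}$ is induced by
$\lambda^{-1}\otimes\delta$, and $\lambda\otimes1$ lifts to an automorphism of
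every $O_E\otimes Y$.

(c) Dividing polarizations by $\Nm\Pi=-\varpi$ identifies $\RZ_2^{[2]}$ with
$\RZ_2$, and we may take $1\otimes\Pi$ as the fixed isogeny. It lifts to
$O_E\otimes Y\to O_E\otimes Y'$ exactly when $\Pi$ lifts to $Y\to Y'$.
\end{proof}

\section{Intersection numbers}\label{sec:int}

Let $M$ be the set of deformations of $\EE$ over the rings of integers $O_L$ of
finite extensions $L\subset\Omega$ of $\breve F$, taken up to enlarging $L$.
The coordinate $t$ identifies $M$ with the open unit disk in $\Omega$.
A \emph{cycle} is a finite $\ZZ$-linear combination of points of $M$.

\subsection{Equations for lifting a homomorphism}

The next lemma lets us treat our divisors as finite subsets of $M$. It is
standard (compare \cite{GK,ARGOS,KR}), and we include a proof valid for
every~$F$.

\begin{lemma}[Lifting loci are flat and reduced]\label{lem:eq}
Let $0\ne x\in O_D$.
\begin{enumerate}[(a)]
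\item The locus $\ZD^\dagger(x)$ is cut out by one power series $\Phi_x(t,t')$.
\item For $P\in M$, the series $\Phi_x(P,t)$ and $\Phi_x(t,P)$ have nonzero
  reduction in $\FF[[t]]$, and their zeros in $M$ are simple.
\item If $x$ is traceless, the same is true of $\Phi_x(t,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $\ZD^\dagger(x)$ and $\mathfrak n$ the maximal ideal of
$W[[t,t']]$. The obstruction to lifting $x$ modulo $\mathfrak nI$ is a map
$\Fil Y\to\Lie Y'$ between free modules of rank one, so it is represented by a
single element $\Phi_x\in I$. Then $x$ lifts modulo $\mathfrak nI+(\Phi_x)$.
Hence $I=\mathfrak nI+(\Phi_x)$, and Nakayama's lemma gives (a).

If a reduction in (b) vanished, there would be a nonzero homomorphism between
formal modules of heights one and two over $\FF((t))$. If the reduction in (c)
vanished, a formal module of height one would have an endomorphism outside
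$O_F$. Both are impossible.

Now let $\psi\colon P\to P'$ lift $x$ over $O_L$. Deformations of $P$ and $P'$
to $O_L[\tau]/(\tau^2)$ correspond to maps $\theta\colon\Fil P\to\Lie P$ and
$\theta'\colon\Fil P'\to\Lie P'$, with zero giving the constant deformation.
The map $\psi$ deforms exactly when
\[
  \Lie(\psi)\circ\theta=\theta'\circ\Fil(\psi).
\]
Both $\Lie(\psi)$ and $\Fil(\psi)$ are nonzero, because $\psi$ divides a power
of $\varpi$. A series with a multiple zero at $t_0$ also vanishes at
$t_0+\tau$. In (b) this would give a solution with exactly one of
$\theta,\theta'$ nonzero, which is impossible.

In (c) it would give a solution with $P=P'$ and $\theta=\theta'\ne0$. Then
$\psi$ would act on $\Fil P$ and $\Lie P$ by the same nonzero scalar, and so
have nonzero trace on $\DD(P)$. But $\DD(P)\otimes\QQ$ is a two-dimensional
representation over $L$ of $\End(P\bmod\varpi)\otimes\QQ=D$. So this trace is
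$\tr x=0$, a contradiction.
\end{proof}

For distinct $P,Q\in M$ put $P\cdot Q=v(t(P)-t(Q))$, and extend bilinearly to
cycles with disjoint supports. Let $\Phi\in O_L[[t]]$ have nonzero reduction,
and let $\dv\Phi$ be its cycle of zeros. Weierstrass preparation gives
\begin{equation}\label{eq:weier}
  v(\Phi(Q))=Q\cdot\dv\Phi\qquad\text{whenever }\Phi(Q)\ne0.
\end{equation}

\subsection{Hecke operators on cycles}

For $P\in M$, $m\ge0$ and nonzero traceless $x\in O_D$, define
\[
  T_mP=\dv\Phi_{\Pi^m}(P,t)=\sum_{Q:\ \Pi^m\in\Hom(P,Q)}Q,\qquad
  C(x)=\dv\Phi_x(t,t)=\sum_{Q:\ x\in\End(Q)}Q.
\]
The multiplicities are one by Lemma~\ref{lem:eq}. Put $T=T_1$, $T_{-1}=0$, and
$C(x)=0$ for $x\notin O_D$.

We recall the usual description of isogenies by lattices \cite{Gro,ARGOS}.
Let $\Lambda_P$ be the Tate module of $P$, a lattice in the plane
$V_P=\Lambda_P\otimes\QQ$, and write $\End^0(P)=\End(P)\otimes\QQ\subset D$.
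For a lattice $\Lambda\supset\Lambda_P$ of index $q^m$, let $P_\Lambda$ be the
quotient of $P$ by $\Lambda/\Lambda_P$. Give it the unique framing for which
the quotient map reduces to $\Pi^m$. Its Tate module is $\Lambda$, and
\begin{equation}\label{eq:tate}
  T_mP=\sum_{[\Lambda:\Lambda_P]=q^m}P_\Lambda,\qquad
  \End(P_\Lambda)=\Pi^m\{y\in\End^0(P):y\Lambda\subset\Lambda\}\Pi^{-m}.
\end{equation}
Since $\Pi^2=\varpi$, we have $P_{\varpi^{-1}\Lambda}=P_\Lambda$. It follows
that \eqref{eq:hecke} holds on cycles. It also follows that $Q$ occurs in $TP$
if and only if $P$ occurs in $TQ$, so that $TQ=\dv\Phi_\Pi(t,Q)$.

Let $M_E=\{P\in M:\End^0(P)=E\}$. This set contains $\CE$, because in
characteristic zero the endomorphism ring acts faithfully on the Lie algebra
and is therefore commutative. As $\Pi$ normalizes $E$, the operator $T$
preserves the cycles supported on $M_E$, and also those supported on its
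complement. For $P\in M_E$ and $Q\notin M_E$, applying \eqref{eq:weier} in each
variable gives
\begin{equation}\label{eq:adjoint}
  TP\cdot Q=v(\Phi_\Pi(P,Q))=P\cdot TQ.
\end{equation}

If $x\in D\setminus E$ is traceless, then $C(x)$ avoids $M_E$. So we may define
\[
  I_m(x)=T_m\CE\cdot C(x).
\]

\begin{proposition}[Geometric recursion]\label{prop:Irec}
Let $x\in O_D\setminus E$ be traceless, and put $x'=\Pi^{-1}x\Pi$. For $m\ge0$,
\[
  I_{m+1}(x)+qI_{m-1}(x)=I_m(\varpi x')+\kappa(x)I_m(x')+qI_m(x'/\varpi).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:hecke} and \eqref{eq:adjoint}, the left side is
$T_m\CE\cdot TC(x)$. It is therefore enough to show
\[
  TC(x)=C(\varpi x')+\kappa(x)C(x')+qC(x'/\varpi).
\]
The coefficient of $P$ on the left is the number of points $Q$ of $TP$ with
$x\in\End(Q)$. We compute it by \eqref{eq:tate}. If $x'\notin\End^0(P)$, then
$P$ occurs on neither side. Otherwise $x'$ acts on $V_P$ as a traceless
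endomorphism with square $x^2$. The two coefficients are then the values at
$\Lambda_P$ of the two sides of Lemma~\ref{lem:three}, with $X=x'$.
\end{proof}

\subsection{The intersection number as a pairing}

\begin{proposition}[The intersection number is $I_m$]\label{prop:int}
Let $u\in\Pi^mO_E^\times$ with $m\ge0$, and let $g=g_{\delta,\lambda}$ with
$\delta\notin E$. Put $x=\delta-\frac12\tr\delta$. Then
\[
  \Int((g,u),f_r)=I_m(\varpi^rx).
\]
\end{proposition}
\begin{proof}
Let $N$ be a $W[[t,t']]$-module that is finite and free over $W$. The
composition factors of $N\otimes_W\Omega$ form a cycle $\sum_i(P_i,Q_i)$ on
$M\times M$. The graph $\Gamma_g$ has the equation $t'-\delta^*t$. Hence, if
$Q_i\ne\delta P_i$ for all $i$,
\begin{equation}\label{eq:euler}
  \chi(N\otimes^{\mathbf L}\mathcal O_{\Gamma_g})
  =v\big(\det(t'-\delta^*t\mid N)\big)=\sum_iQ_i\cdot\delta P_i.
\end{equation}

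By Lemmas~\ref{lem:dict} and~\ref{lem:eq} and Weierstrass preparation, $\ZD(u)$
is finite flat over $W$ with cycle $T_m\CE$. For the same reason
$\RZ_2^{[0,2]}=\ZD^\dagger(\Pi)$ is finite flat over both factors. So
pull--push along it, in either direction, is exact, preserves the class of
modules $N$ above, and replaces $(P,Q)$ by $(P,TQ)$ in the cycle. Thus
$\TT^k(\mathcal O_{\Delta_{\ZD(u)}})$ has the cycle
$\sum_{P\in T_m\CE}(P,T^{2k}P)$.

For such $P$, the point $\delta P$ does not occur in $T^{2k}P$. Otherwise
$\varpi^k$ would lie in $\Hom(P,\delta P)=\delta\End(P)\subset\delta E$. So
\eqref{eq:euler} applies. By linearity, Lemma~\ref{lem:atomic} and
\eqref{eq:weier},
\begin{equation}\label{eq:intsum}
  \Int((g,u),f_r)=\sum_{P\in T_m\CE}T_{2r}P\cdot\delta P
  =\sum_{P\in T_m\CE}v\big(\Phi_{\varpi^r}(P,\delta P)\big).
\end{equation}

The series $\Phi_{\varpi^r}(t,\delta^*t)$ cuts out the closed formal subscheme
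where $\varpi^r\delta^{-1}\in\End(Y)$. Since
$\delta^{-1}=(\frac12\tr\delta-x)/\Nm\delta$, this condition is equivalent to
$\varpi^rx\in\End(Y)$. The series is therefore a unit multiple of
$\Phi_{\varpi^rx}(t,t)$. By \eqref{eq:weier}, the last sum in
\eqref{eq:intsum} equals $T_m\CE\cdot C(\varpi^rx)$.
\end{proof}

\begin{remark}
Chen represents $f_r$ directly by the correspondence $\ZD^\dagger(\varpi^r)$.
Formula \eqref{eq:intsum} shows that this gives the same intersection numbers
as the definition from \cite{LRZ}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Comparison of the recursions}

\begin{definition}[Linked elements]
Traceless elements $x=\alpha+\beta\Pi\in D$ and
$X=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\Mat_2(F)$ are
\emph{linked} if
\[
  x^2=\eps X^2\qquad\text{and}\qquad\varpi\beta\bar\beta=\eps bc\ne0.
\]
\end{definition}

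This relation is preserved when both elements are scaled by the same power of
$\varpi$, and when $x$ is replaced by $x'=\bar\alpha+\bar\beta\Pi$.

\begin{proposition}[$I_m$ is the derivative of $J_m$]\label{prop:compare}
If $x$ and $X$ are linked and $m\ge-1$, then $J_m(X)$ vanishes at $s=0$ and
\[
  \partial J_m(X)=(-1)^{m+v(c)}I_m(x)\log q.
\]
\end{proposition}
\begin{proof}
We use induction on $m$, for all linked pairs at once. If $m=-1$, everything is
zero. The same holds if $x\notin O_D$, since then $C(x)=0$, and
$X^2\notin O_F$ forces $\one_X=0$. So assume $x\in O_D$.

Let $m=0$. By Theorem~\ref{thm:gross}, $x$ lifts to $\CE\bmod\varpi^k$ exactly
when $k\le v(\beta)+1$. Thus
\[
  I_0(x)=v(\Phi_x(\CE,\CE))=v(\beta)+1.
\]
Since $a^2=X^2-bc\in O_F$, \eqref{eq:apartment} gives
$J_0(X)=\sum_{j=-v(b)}^{v(c)}z^j$. Its $2v(\beta)+2$ terms form $v(\beta)+1$
pairs $z^{j-1}+z^j$ with $j\equiv v(c)\pmod 2$. Each pair vanishes at $s=0$ and
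has derivative $(-1)^{v(c)}\log q$. This proves the case $m=0$.

For the step from $m\ge0$ to $m+1$, Proposition~\ref{prop:Jrec} and the
induction hypothesis show that $J_{m+1}(X)$ vanishes at $s=0$ and that
\[
  \frac{(-1)^{m+1+v(c)}}{\log q}\,\partial J_{m+1}(X)
  =I_m(\varpi x')-\kappa(X)I_m(x')+qI_m(x'/\varpi)-qI_{m-1}(x).
\]
As $\eps$ is a nonsquare unit, $-\kappa(X)=\kappa(x)$. So the right side is
$I_{m+1}(x)$, by Proposition~\ref{prop:Irec}.
\end{proof}

\subsection{Matching elements are linked}

Let $(g,u)$ and $\guv$ match. Put $e=\vv^\top\uu=\Nm u\ne0$ and $m=v(e)$.
By Lemma~\ref{lem:dict}(b), we may move $(g,u)$ within its orbit so that
$u\in\Pi^mO_E^\times$. A change of basis in $\SL_2(F)$ affects neither $\Orb$
nor $\omega$, so we may also assume $\uu=e_2$ and $\vv^\top=(0\ \ e)$.
Write $g=g_{\delta,\lambda}$ and $x=\delta-\frac12\tr\delta=\alpha+\beta\Pi$.
Since $u$ and $gu$ are independent, $\beta\ne0$.

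\begin{lemma}[The traceless part of $\gamma$]\label{lem:linked}
We have $\gamma=\mu+\lambda^{-1}\sqrt\eps\,X$, where $\mu\in O_E$ and
$X\in\Mat_2(F)$ is linked to $x$.
\end{lemma}
\begin{proof}
By matching, the $E$-linear isomorphism $\VV^-\to E^2$ with $u\mapsto\uu$ and
$gu\mapsto\gamma\uu$ carries $g$ to $\gamma$ and $\langle-,u\rangle$ to
$\vv^\top$. Left multiplication by $\delta$ is carried to $\lambda\gamma$, which
therefore has trace $\tr\delta$ and determinant $\Nm\delta=\lambda\bar\lambda$.
Hence $\mu\coloneqq\frac12\tr\gamma$ lies in $O_E$, and
$\det\gamma=\bar\lambda/\lambda$.

Taking traceless parts in $\bar\gamma=\gamma^{-1}$ gives
$\overline{\gamma-\mu}=-(\gamma-\mu)/\det\gamma$. So conjugation negates
$\lambda(\gamma-\mu)$, which means that $\lambda(\gamma-\mu)=\sqrt\eps\,X$ for
a traceless $X\in\Mat_2(F)$. The matrix $\sqrt\eps\,X$ represents left
multiplication by $x$, so $x^2=\eps X^2$.

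The lines $Ee_1$ and $Ee_2$ correspond to $u^\perp$ and $uE$, which are $E$ and
$\Pi E$ in some order. Left multiplication by $\alpha$ preserves these lines,
and left multiplication by $\beta\Pi$ exchanges them. So $\beta\Pi$ is
represented by the off-diagonal part of $\sqrt\eps\,X$. Squaring gives
$\varpi\beta\bar\beta=\eps bc$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity and Proposition~\ref{prop:BC}, we may take $f=f_r$ and
$\phi=(-1)^r\phi_r$. If $m<0$, both sides vanish: $\ZD(u)$ is empty, and
$h\uu$ and $\vv^\top h^{-1}$ are never both integral.

Let $m\ge0$. By Lemma~\ref{lem:linked}, $v(bc)$ is odd and
$\omega\guv=(-1)^{v(b)}=-(-1)^{v(c)}$. Apply Proposition~\ref{prop:orb}, then
Proposition~\ref{prop:compare} to the linked pair $(\varpi^rx,\varpi^rX)$, and
finally Proposition~\ref{prop:int}. Since $J_m(\varpi^rX)$ vanishes at $s=0$,
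we obtain
\begin{align*}
  -\frac{\omega\guv}{\log q}\,\partial\Orb(\guv,\phi)
  &=\frac{(-1)^{v(c)+r+m}}{\log q}\,\partial J_m(\varpi^rX)\\
  &=I_m(\varpi^rx)=\Int((g,u),f_r).\qedhere
\end{align*}
\end{proof}

\begin{example}[A check against the closed formula]
Suppose $v(\alpha)=v(\beta)=0$. Starting from $I_0(\varpi^rx)=r+1$, the
recursion gives the following values of $\Int((g,u),f_r)$.
\[
\begin{array}{c|ccc}
      & r=0 & r=1 & r=2\\ \hline
  m=0 & 1 & 2   & 3\\
  m=1 & 1 & q+3 & 2q+4\\
  m=2 & 2 & q+4 & q^2+3q+5
\end{array}
\]
They agree with the normalized derivatives tabulated in \cite{Chen}.
\end{example}

\end{document}
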